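\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf Convergence to the Self-similar Solutions for the Spatially Inhomogeneous Boltzmann Equation with Large Planar Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spatially homogeneous gas of Maxwellian molecules with a power tail of infinite energy approaches one of the self-similar solutions of Bobylev and Cercignani. We prove that these solutions also attract spatially inhomogeneous flows of arbitrary size. The setting is the Boltzmann equation with angular cutoff, one periodic space variable and three velocity variables. The initial datum has finite entropy and differs from a tail $\kappa(x,v/|v|)|v|^{-3-\alpha}$, $1<\alpha<2$, by an arbitrary function of finite energy. We construct a global solution and show that it converges strongly in $L^1$ to the homogeneous self-similar solution determined by the mean value of $\kappa$. If the tail is cut off at speed $n$, the resulting gas of finite energy follows the same self-similar solution during a time of order $\log n$.
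\end{abstract}

\section{Introduction}

We study the Boltzmann equation in plane geometry,
\begin{equation}\label{BE}
\cT f:=\partial_tf+v_1\partial_xf=Q(f,f),\qquad t>0,\quad x\in\T=\R/\mathbb{Z},\quad v\in\R^3,
\end{equation}
together with the initial condition
\begin{equation}\label{IC}
f(0,x,v)=f_0(x,v)\ge0,\qquad \iint f_0\,dvdx=1 .
\end{equation}
The collision operator is that of Maxwellian molecules,
$$
Q(f,f)=\int_{\R^3}\int_{\Sp}b(\cos\theta)\big(f'f'_*-ff_*\big)\,d\sigma dv_*,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma ,
$$
where $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
$$
We assume throughout that
\begin{equation}\label{kernel}
b\ge0\ \text{ is Lipschitz and even on }[-1,1],\qquad \int_{\Sp}b(\cos\theta)\,d\sigma=1 .
\end{equation}
Evenness is no restriction, since $Q(f,f)$ depends only on the even part of $b$. For finite measures $f,g$ on $\R^3$, define the gain term by
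$$
\int\phi\,dQ^+(f,g)=\iiint b(\cos\theta)\,\phi(v')\,d\sigma\,f(dv)\,g(dv_*).
$$
It is symmetric in $f,g$, and $Q(f,f)=Q^+(f,f)-\rho f$ with $\rho=\int f\,dv$. Write $u^\sharp(t,x,v)=u(t,x+v_1t,v)$. As in \cite{DL89}, a function $0\le f\in C([0,\infty);L^1(\T\times\R^3))$ is a \emph{mild solution} if, for almost every $(x,v)$, the functions $\rho^\sharp$ and $Q^+(f,f)^\sharp$ are locally integrable in $t$ and
\begin{equation}\label{mild}
f^\sharp(t)=f_0e^{-N(t)}+\int_0^te^{N(s)-N(t)}Q^+(f,f)^\sharp(s)\,ds,\qquad N(t)=\int_0^t\rho^\sharp(s)\,ds .
\end{equation}

What is known about the large time behavior can be summarized as follows.
\begin{itemize}
\item If the energy is finite, the H-theorem governs the dynamics. The large data solutions of DiPerna and Lions \cite{DL89} approach Maxwellians along sequences of times \cite{De90,Li94}, and rates are available under a priori regularity assumptions \cite{DV05}.

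\item If the energy is infinite and $f$ does not depend on $x$, all the mass escapes to infinite velocities \cite{CGR07}. For $0<\alpha<2$ and $K>0$, Bobylev and Cercignani \cite{BC02} found the self-similar solution
\begin{equation}\label{SS}
f_{\alpha,K}(t,v)=e^{-3\mu_\alpha t}\Psi_{\alpha,K}(e^{-\mu_\alpha t}v),\qquad
\lim_{\xi\to0}\frac{1-\hat\Psi_{\alpha,K}(\xi)}{|\xi|^\alpha}=K,
\end{equation}
where
$$
\mu_\alpha=\frac{\lambda_\alpha}{\alpha},\qquad
\lambda_\alpha=\int_{\Sp}b(\cos\theta)\Big(\cos^\alpha\frac\theta2+\sin^\alpha\frac\theta2-1\Big)d\sigma>0 .
$$
Cannone and Karch \cite{CK10} proved its stability in a Fourier metric; probabilistic methods for related models are developed in \cite{BL12,BLM15}. Morimoto, Yang and Zhao \cite{MYZ17} obtained convergence in Sobolev norms without angular cutoff. They take $\alpha>1$ and assume, among other conditions, that $\int|v|^2|f_0-\Psi_{\alpha,K}|\,dv<\infty$.

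\item If the energy is infinite and $f$ depends on $x$, the results that we know of concern other regimes. These are dispersive solutions in the whole space \cite{MP97}, and solutions that are self-similar in the space variable as well, constructed under a smallness condition \cite{NYY26}. We know of no result, even a perturbative one, showing that \eqref{SS} attracts inhomogeneous solutions.
\end{itemize}

The results of the second group show that \eqref{SS} takes the place of the Maxwellian for homogeneous gases. The aim of this paper is to prove the same for \eqref{BE}, with no smallness assumption. There are two obstacles. First, the usual a priori bounds are missing. The energy is infinite, and the growth of a moment of order $\beta<2$ involves $\int\rho\int|v|^\beta f\,dvdx$, which is not controlled by mass and entropy. Secondly, the entropy is not a Lyapunov functional for \eqref{SS}. In self-similar variables the H-theorem bounds it only by $C+3\mu_\alpha t$, and this gives no compactness.

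We now describe the data. Put $\omega=v/|v|$ and
$$
|u|_E=\int_{\R^3}|v|^2|u|\,dv,\qquad \|u\|_E=\int_\T|u|_E\,dx,\qquad \bar u=\int_\T u\,dx .
$$
Let $1<\alpha<2$, and let $\kappa\in C^1(\T\times\Sp)$ be non-negative and not identically zero. We assume that
\begin{equation}\label{data}
\iint f_0\log^+f_0\,dvdx<\infty,\qquad \big\|f_0-\kappa(x,\omega)|v|^{-3-\alpha}\big\|_E<\infty ,
\end{equation}
and we set
\begin{equation}\label{K}
\kappa_0=\frac1{4\pi}\int_\T\int_{\Sp}\kappa\,d\omega dx,\qquad K=\kappa_0\int_{\R^3}\frac{1-\cos v_1}{|v|^{3+\alpha}}\,dv .
\end{equation}
Fix a smooth function $0\le X\le1$ with $X=1$ on $[0,1]$ and $X=0$ on $[2,\infty)$. For $n\in\mathbb N$ let
$$
f_0^n=X(|v|/n)f_0+\varepsilon_n(2\pi)^{-3/2}e^{-|v|^2/2},
$$
where $\varepsilon_n$ is chosen so that the mass is one. This datum has finite energy. Let $f^n$ be any DiPerna--Lions solution with datum $f_0^n$, in the sense recalled in Lemma \ref{L:DL}. Finally, let $\cG u=Q^+(u,\delta_0)$, and let $h$ solve the linear problem
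\begin{equation}\label{lin}
\cT h+h=2\cG\bar h,\qquad h(0)=\kappa(x,\omega)|v|^{-3-\alpha}.
\end{equation}
It describes fast particles in a uniform background at rest. Our first result gives global existence, and shows that the tail of the solution is described by $h$ for all time.

\begin{Theorem}\label{T1}
Assume \eqref{IC}, \eqref{kernel} and \eqref{data}, with $1<\alpha<2$. Along a subsequence, $f^n(t)$ converges weakly in $L^1(\T\times\R^3)$ for every $t\ge0$. Every such limit $f$ is a global mild solution of \eqref{BE}--\eqref{IC} of mass one, and
\begin{equation}\label{main-est}
\|f(t)-h(t)\|_E\le Ce^{2\mu_\alpha t},\qquad t\ge0 .
\end{equation}
\end{Theorem}

The main result is the following.

\begin{Theorem}\label{T2}
Let $f$ be any of the solutions given by Theorem \ref{T1}, and let $K$ be given by \eqref{K}. Then for every $0\le\beta<\alpha$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\int_\T\int_{\R^3}(1+|v|^\beta)\,\Big|e^{3\mu_\alpha t}f\big(t,x,e^{\mu_\alpha t}v\big)-\Psi_{\alpha,K}(v)\Big|\,dvdx=0 .
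\end{equation}
In particular, $\|f(t)-f_{\alpha,K}(t)\|_{L^1(\T\times\R^3)}\to0$.
\end{Theorem}

The physical meaning of solutions with infinite energy has been questioned, cf. \cite{PT19}. Our estimates are uniform in $n$, and they show that \eqref{SS} is also the intermediate asymptotic state of gases with finite energy.

\begin{Corollary}\label{C1}
Under the assumptions of Theorem \ref{T1}, let $\nu>\mu_\alpha-\frac{d\lambda_\alpha}{d\alpha}$ and $0\le\beta<\alpha$. Then
$$
\lim_{t\to\infty}\ \sup_{n\ge e^{\nu t}}\int_\T\int_{\R^3}(1+|v|^\beta)\,\Big|e^{3\mu_\alpha t}f^n\big(t,x,e^{\mu_\alpha t}v\big)-\Psi_{\alpha,K}(v)\Big|\,dvdx=0 .
$$
\end{Corollary}

\begin{Remark}\rm We comment on the scope of these results.
\begin{itemize}
\item No quantity is assumed small. The datum may be unbounded and may vanish on large sets, and its tail may be inhomogeneous and anisotropic. Any period and any mean density reduce to \eqref{IC} by rescaling $t,x,v$, so all Knudsen numbers are covered.
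\item For constant $\kappa$, the second condition in \eqref{data} is equivalent to $\|f_0-\Psi_{\alpha,K}\|_E<\infty$, by \eqref{gH} below. This is one of the hypotheses of \cite{MYZ17}. Their conditions on the value of the relative energy and on the Fourier transform are not needed here.
\item The proof uses the angular cutoff, the single space variable and the restriction $\alpha>1$. It gives no rate in \eqref{conv}, and we do not claim uniqueness of mild solutions.
\end{itemize}
\end{Remark}

Both theorems are proved by bounding $f$ from below; the conservation laws then supply the bound from above. For Theorem \ref{T1}, we show that the energy of $(h-f)_+$ grows no faster than $e^{2\mu_\alpha t}$. The oscillation of $\rho$ is removed by a corrector built from the primitive of $\rho-1$, which is bounded in one space dimension. The energy inequality then controls $(f-h)_+$. For Theorem \ref{T2}, we construct a homogeneous function that lies almost below $f$. It starts in the tail, and its mass grows to one according to a logistic law. Conservation of mass then forces strong convergence.

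Several ideas are borrowed. Splitting a solution of infinite energy into a controlled part and a part of finite energy goes back to Calder\'on \cite{Ca90} for the Navier--Stokes equations. Comparing a weak solution with a regular one in $L^1$ is in the spirit of Lions \cite{Li94}. Lemma \ref{L:limit} is the compactness argument of DiPerna and Lions. Lemma \ref{L:prod} adapts the functional of Bony \cite{Bo87}, which Cercignani \cite{Ce95,Ce05} applied to the Boltzmann equation. The last step uses the Fourier metric of \cite{TV99}.

From now on we write $\lambda=\lambda_\alpha$, $\mu=\mu_\alpha$ and $V=V(t)=e^{\mu t}$, so that $V^\alpha=e^{\lambda t}$. The letters $C$ and $c$ denote positive constants that may depend on $b,\alpha,\kappa,f_0,\beta$, but not on $t$ or $n$. Section 2 collects properties of the gain term, of the linear problem and of the approximate solutions. Sections 3, 4 and 5 contain the proofs of Theorem \ref{T1}, Theorem \ref{T2} and Corollary \ref{C1}.

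\section{Preliminaries}

If $v=y$ and $v_*=0$, then $z=v'$ ranges over the sphere $|z|^2=z\cdot y$. Moreover $|z|=|y|\cos\frac\theta2$ and $d\sigma=4|y|^{-1}\delta(|z|^2-z\cdot y)\,dz$. Hence
\begin{equation}\label{plane}
\cG u(z)=\frac4{|z|}\int_{z+z^\perp}b\Big(\frac{2|z|^2}{|y|^2}-1\Big)\frac{u(y)}{|y|}\,dA(y),\qquad
Q^+(u,\delta_{v_*})=\tau\cG\tau^{-1}u,
\end{equation}
where $dA$ is the area element on the plane $z+z^\perp$ and $\tau u=u(\cdot-v_*)$. The operator $\cG$ is positive, preserves the integral, and commutes with rotations and dilations. For $u\in L^1$, the map $v_*\mapsto Q^+(u,\delta_{v_*})$ is therefore bounded and continuous with values in $L^1$. Since $b$ is even,
\begin{gather}
2|Q^+(u,\delta_{v_*})|_E=\int(|v|^2+|v_*|^2)\,u\,dv\qquad(u\ge0),\label{energyQ}\\
2\cG|v|^{-3-\gamma}=(1+\lambda_\gamma)|v|^{-3-\gamma}\qquad(0<\gamma<2).\label{eigen}
\end{gather}

For $n\in\mathbb N\cup\{\infty\}$, let $h^n$ solve the equation in \eqref{lin} with datum $\kappa|v|^{-3-\alpha}X(|v|/n)$, so that $h^\infty=h$. Explicitly, $h^n=\bar h^n+\tilde h^n$, where
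\begin{equation}\label{hexp}
\bar h^n(t)=e^{-t}e^{2t\cG}\bar h^n(0),\qquad
\tilde h^n=e^{-t}\tilde\kappa(x-v_1t,\omega)\,|v|^{-3-\alpha}X(|v|/n),\qquad \tilde\kappa=\kappa-\bar\kappa .
\end{equation}

\begin{Lemma}\label{L:h}
The functions $h^n$ are non-negative and have the following properties.
\begin{itemize}
\item[(i)] $h^n+|\cT h^n|+|\cT^2h^n|+|v||\nabla_v\bar h^n|\le CV^\alpha|v|^{-3-\alpha}$.
\item[(ii)] For $n<\infty$, $h^n$ is supported in $|v|\le2n$, and $\|h^n(t)\|_E$ is constant in time.
\item[(iii)] For $0<\gamma<\alpha$, $0\le\bar h-\bar h^n\le Cn^{\gamma-\alpha}e^{\lambda_\gamma t}|v|^{-3-\gamma}$.
\item[(iv)] $\bar h=\varkappa(t,\omega)|v|^{-3-\alpha}$, and $e^{-\lambda t}\varkappa(t,\cdot)\to\kappa_0$ in $L^2(\Sp)$ as $t\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
Non-negativity follows from Duhamel's formula. By \eqref{eigen}, the semigroup in \eqref{hexp} maps a function bounded by $|v|^{-3-\gamma}$ to one bounded by $e^{\lambda_\gamma t}|v|^{-3-\gamma}$. This gives (iii) and the bound on $h^n$. The same argument applies to $v\cdot\nabla_v\bar h^n$ and $v\wedge\nabla_v\bar h^n$, because these vector fields commute with $\cG$. The remaining bounds in (i) follow from the equation.

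Property (ii) follows from \eqref{plane} and from \eqref{energyQ} with $v_*=0$.

For (iv), note that the angle between $v$ and $v'$ is $\theta/2$ when $v_*=0$. On $|v|^{-3-\alpha}$ times a spherical harmonic of degree $\ell$, the operator $2\cG$ therefore acts as multiplication by
$$
2\int_{\Sp} b(\cos\theta)\cos^\alpha\tfrac\theta2\;P_\ell\big(\cos\tfrac\theta2\big)\,d\sigma,
$$
where $P_\ell$ is the Legendre polynomial. This number equals $1+\lambda$ if $\ell=0$ and is smaller if $\ell\ge1$. Expanding $\bar\kappa$ in spherical harmonics proves (iv).
\end{proof}

The next lemma says that a slow collision partner acts on the tail almost like a particle at rest. Given $t$ and $v_*$, put
$$
R=V+|v_*|,\qquad \eta_{v_*}(v)=1-X\big(|v|/2R\big).
$$
Thus $\eta_{v_*}=0$ for $|v|\le2R$ and $\eta_{v_*}=1$ for $|v|\ge4R$.

\begin{Lemma}\label{L:gain}
For $n<\infty$, $t>0$, $x\in\T$ and $v_*\in\R^3$,
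$$
\big|Q^+\big(\eta_{v_*}h^n(t,x,\cdot),\delta_{v_*}\big)-\cG\bar h^n(t)\big|_E\le C\big(VR+t^{\alpha-2}\big).
$$
\end{Lemma}

\begin{proof}
Since $\alpha>1$, we have $V^\alpha R^{2-\alpha}\le VR$ and $\int_{|v|\ge R}|v|^{-2-\alpha}dv=CR^{1-\alpha}$.

First let $u=\eta_{v_*}\bar h^n$, so that $|u|+|v||\nabla u|\le CV^\alpha|v|^{-3-\alpha}\mathbf 1_{|v|\ge2R}$. By \eqref{plane},
$$
Q^+(u,\delta_{v_*})-\cG\bar h^n=\tau\cG(\tau^{-1}u-u)+(\tau\cG u-\cG u)-\cG(\bar h^n-u).
$$
The function $\tau^{-1}u-u$ is supported in $|v|\ge R$ and is bounded by $CRV^\alpha|v|^{-4-\alpha}$. So the first term has norm at most $CV^\alpha R^{2-\alpha}$. For the second term, $\cG u$ has mass at most $C(V/R)^\alpha$, and $|\nabla\cG u|\le CV^\alpha|v|^{-4-\alpha}$ as in Lemma \ref{L:h}. Using the former for $|v|\le2R$ and the latter for $|v|\ge2R$ gives the same bound. The third term has this bound too, because $\bar h^n-u$ is supported in $|v|\le4R$.

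Next let $u=\eta_{v_*}\tilde h^n$. We evaluate $Q^+(u,\delta_{v_*})$ at $v_*+z$ by \eqref{plane}. On the support of the integrand, $|v_*+y|$ is comparable with $|y|$, and $|y|\ge|z|$. Hence the result is bounded by $C|z|^{-3-\alpha}$.

To improve this, let $\Theta\in C^1(\T\times\Sp)$ satisfy $\partial_x\Theta=\tilde\kappa$, and put $z_\perp=(z_2,z_3)$. Let $e\in z^\perp$ be the unit vector with $e_1=|z_\perp|/|z|$. Then
$$
\tilde\kappa(x-v_1t,\omega)=-\frac1{te_1}\Big(e\cdot\nabla_v\big[\Theta(x-v_1t,\omega)\big]+O(|v|^{-1})\Big).
$$
We integrate by parts in the plane, in the direction $e$. Since $b$ is Lipschitz, a derivative of any of the other factors costs $C/|y|$. So we gain the factor $C/(te_1|y|)\le C/(t|z_\perp|)$. Using $|v_*+z|^2\le2|v_*|^2+2|z|^2$, we obtain
$$
|Q^+(u,\delta_{v_*})|_E\le2|v_*|^2\int|u|\,dv+C\int|z|^{-1-\alpha}\min\Big\{1,\frac1{t|z_\perp|}\Big\}dz\le CR^{2-\alpha}+Ct^{\alpha-2}.
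$$
The last integral converges because $1<\alpha<2$.
\end{proof}

We now recall the results that will be quoted. Put
$$
\mathcal H(f)=\iint f\log f\,dvdx,\qquad \cD(f)=\iint b\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,d\sigma dv_*\ge0 .
$$
The following is the existence theorem of \cite{DL89,DL91}; see also \cite[Section 5.3]{CIP94}. A bounded kernel needs no truncation.

\begin{Lemma}\label{L:DL}
Fix $n<\infty$. For $m\in\mathbb N$, let $F_m\ge0$ be the global solution of
\begin{equation}\label{norm}
\cT F_m=\chi_mQ(F_m,F_m),\qquad \chi_m=\Big(1+\frac1m\int F_m\,dv\Big)^{-1},\qquad F_m(0)=f_0^n .
\end{equation}
It conserves mass and energy, and
$\mathcal H(F_m(t))+\frac14\int_0^t\iint\chi_m\cD(F_m)\le\mathcal H(f_0^n)$.
Along a subsequence, $F_m(t)\rightharpoonup f^n(t)$ weakly in $L^1$ for all $t\ge0$. Any such limit $f^n$, called a DiPerna--Lions solution, is a mild solution of \eqref{BE} and satisfies
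$$
\partial_t\int f^ndv+\partial_x\int v_1f^ndv=0,\qquad \|f^n(t)\|_E\le\|f_0^n\|_E,\qquad
\mathcal H(f^n(t))+\frac14\int_0^t\!\!\iint\cD(f^n)\le\mathcal H(f^n_0).
$$
\end{Lemma}

By \eqref{data}, $\mathcal H(f^n_0)\le C$. If $F$ has mass one and $M=\iint|v|F$, comparison with a multiple of $e^{-|v|/(1+M)}$ by Jensen's inequality gives
\begin{equation}\label{Hlow}
\mathcal H(F)\ge-C-3\log(1+M).
\end{equation}
The dissipation will be used through the elementary inequality
\begin{equation}\label{elem}
y\le Ly'+\frac1{\log L}(y-y')\log\frac y{y'},\qquad y,y'\ge0,\quad L>1 .
\end{equation}

\begin{Lemma}\label{L:quoted} The following statements hold.
\begin{itemize}
\item[(i)] {\rm(Velocity averaging \cite{GLPS88,DL89}.)} Let $u_n$ be weakly relatively compact in $L^1((0,T)\times\T\times\R^3)$, and let $\cT u_n$ be weakly relatively compact in $L^1_{\rm loc}$. Then $\int u_n\phi\,dv$ is relatively compact in $L^1((0,T)\times\T)$ for every bounded measurable $\phi(t,x,v)$.
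\item[(ii)] {\rm(\cite[Corollary 2.8]{CK10}.)} Let $g$ solve the homogeneous equation $\partial_tg=Q(g,g)$. Suppose that $g(0)$ is a probability measure with $(1-\hat g(0,\xi))/|\xi|^\alpha\to K$ as $\xi\to0$. Then $\hat g(t,e^{-\mu t}\xi)\to\hat\Psi_{\alpha,K}(\xi)$ as $t\to\infty$.
\end{itemize}
\end{Lemma}

\section{Proof of Theorem \ref{T1}}

The main step is an estimate that is uniform in $n$.

\begin{Lemma}\label{L:unif}
For all $n\in\mathbb N$, $t\ge0$ and $1\le\beta<\alpha$,
\begin{equation}\label{unif}
\|f^n(t)-h^n(t)\|_E\le CV^2,\qquad \iint|v|^\beta f^n(t)\,dvdx\le CV^\beta .
\end{equation}
\end{Lemma}

\begin{proof}
We drop the superscript $n$ and put
$$
E(t)=\|f(t)-h(t)\|_E,\qquad M(t)=\iint|v|f\,dvdx,\qquad J=\int v_1f\,dv .
$$
Since $n<\infty$, both $E$ and $M$ are locally bounded.

\emph{Step 1: the corrector.} Let $S(t,\cdot)$ be the primitive of $\rho(t,\cdot)-1$ with mean zero. By conservation of mass,
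\begin{equation}\label{S}
|S|\le1,\qquad \partial_xS=\rho-1,\qquad \partial_tS=\bar J-J .
\end{equation}
Define
$$
\dot h=\cT h=2\cG\bar h-h,\qquad q=\frac{v_1}{V^2+v_1^2},\qquad p=S\dot hq .
$$
The quantities $|q|$, $|\partial_tq|$ and $|1-v_1q|/V$ are bounded by $C/(V+|v_1|)$. By scaling, and since $1<\alpha<2$,
$$
\int_{\R^3}|v|^2\,\frac{V^\alpha|v|^{-3-\alpha}}{V+|v_1|}\,dv=CV .
$$
Lemma \ref{L:h}(i) therefore gives $|p|\le CV^\alpha|v|^{-3-\alpha}$ and $\sup_x|p|_E\le CV$. By \eqref{S},
$$
e_1:=\dot h+\rho h-2\rho\,\cG\bar h+\cT p=(1-\rho)(1-v_1q)\dot h+(\bar J-J)\dot hq+S\,\cT(\dot hq).
$$
Consequently
\begin{equation}\label{e1}
\|e_1\|_E\le CV(V+M).
\end{equation}

\emph{Step 2: the deficit.} For a function $u(t,x,v)$ set
$$
Q_>(u,f)=\int Q^+(\eta_{v_*}u,\delta_{v_*})\,f(v_*)\,dv_* .
$$
Since $\eta_{v_*}(v)+\eta_v(v_*)\le1$ and $Q^+$ is symmetric, we have $Q^+(f,f)\ge2Q_>(f,f)$. If $0\le u\le CV^\alpha|v|^{-3-\alpha}$, then $|v_*|^2\int\eta_{v_*}u\,dv\le C|v_*|^2(V/R)^\alpha\le CV|v_*|$. So \eqref{energyQ} gives, at almost every $(t,x)$,
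\begin{equation}\label{Qgt}
2|Q_>(u,f)|_E\le\rho\,|u|_E+CV\int|v_*|f(v_*)\,dv_* .
\end{equation}
Let $d=(h+p-f)_+$. Then $f\ge h-|p|-d$, and hence
$$
Q^+(f,f)\ge2Q_>(h,f)-2Q_>(|p|,f)-2Q_>(d,f).
$$
Along almost every characteristic, $h+p-f$ is absolutely continuous and
$$
(\cT+\rho)(h+p-f)=\dot h+\rho h+\cT p+\rho p-Q^+(f,f)\le2Q_>(d,f)+e,
$$
where
$$
e=|e_1|+\rho|p|+2Q_>(|p|,f)+2\big|Q_>(h,f)-\rho\,\cG\bar h\big| .
$$
The right hand side is non-negative, so
\begin{equation}\label{kato}
\cT d+\rho d\le2Q_>(d,f)+e .
\end{equation}
By \eqref{e1}, \eqref{Qgt} and Lemma \ref{L:gain},
$$
\|e\|_E\le CV(V+M)+Ct^{\alpha-2}.
$$
We multiply \eqref{kato} by $|v|^2$ and integrate. Since $d\le CV^\alpha|v|^{-3-\alpha}\mathbf 1_{|v|\le2n}$, the function $\rho|d|_E$ is integrable in $(t,x)$. By \eqref{Qgt} it occurs on both sides with coefficient one, and so it cancels. Also $\|d(0)\|_E\le C$ by \eqref{data}. We obtain
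\begin{equation}\label{dE}
\|d(t)\|_E\le CV(t)^2+C\int_0^tV(s)M(s)\,ds .
\end{equation}

\emph{Step 3: the excess.} By the energy inequality and Lemma \ref{L:h}(ii),
$$
\iint|v|^2(f-h)(t)\,dvdx\le\|f_0^n-h^n(0)\|_E\le C .
$$
Since $|f-h|=(f-h)+2(h-f)_+$ and $(h-f)_+\le d+|p|$, it follows that $E\le2\|d\|_E+CV$. Next, $f$ has mass one. So Lemma \ref{L:h}(i) and the Cauchy--Schwarz inequality give
$$
M=\iint|v|\min\{f,h\}+\iint|v|(f-h)_+\le CV+E^{1/2}.
$$
Inserting these bounds into \eqref{dE}, we find that the finite quantity $Z=\sup_{s\le t}E(s)/V(s)^2$ satisfies $Z\le C+CZ^{1/2}$. Hence $Z\le C$, which is the first estimate in \eqref{unif}. The second follows from
$$
\iint|v|^\beta f\le V^\beta+\iint_{|v|>V}|v|^\beta h+V^{\beta-2}E. \qedhere
$$
\end{proof}

The stability theorem of \cite{DL89} is stated under a uniform bound on the energy. For a bounded kernel that bound serves only for tightness. We include the argument for completeness.

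\begin{Lemma}\label{L:limit}
Every subsequence of $(f^n)$ has a further subsequence such that $f^n(t)\rightharpoonup f(t)$ weakly in $L^1$ for all $t\ge0$, where $f$ is a mild solution of \eqref{BE}--\eqref{IC}.
\end{Lemma}

\begin{proof}
Fix $T>0$; subsequences are extracted without further mention. By \eqref{unif}, \eqref{Hlow} and the entropy inequality, the $f^n(t)$ with $t\le T$ lie in a weakly compact subset of $L^1$. Moreover $\cD(f^n)$ is bounded in $L^1((0,T)\times\T\times\R^3)$. In particular, $\rho^n$ is equi-integrable.

For $L>1$, the function $u^n_L=\min\{f^n,L\}$ satisfies
\begin{equation}\label{trunc}
(\cT+\rho^n)u^n_L=G^n_L+L\rho^n\mathbf 1_{f^n\ge L},\qquad G_L^n=\mathbf 1_{f^n<L}\,Q^+(f^n,f^n).
\end{equation}
By \eqref{elem}, $G^n_L\le L'L\rho^n+\cD(f^n)/\log L'$ for every $L'>1$. So $G^n_L$ and $\cT u^n_L$ are locally equi-integrable. Also $u^n_L(t)\to f^n(t)$ in $L^1$ as $L\to\infty$, uniformly in $n$ and $t\le T$. The Arzel\`a--Ascoli theorem now gives $f^n(t)\rightharpoonup f(t)$ for all $t$. Lemma \ref{L:quoted}(i) gives $\int f^n\phi\,dv\to\int f\phi\,dv$ in $L^1_{t,x}$ for bounded $\phi$. Hence $\rho^n\to\rho$ in $L^1$ and almost everywhere, and $N^n\to N$ uniformly in $t\le T$ for almost every $(x,v)$.

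Let $\vartheta\in C_c([0,\infty))$ with $0\le\vartheta\le1$. We claim that
\begin{equation}\label{Qweak}
\vartheta(\rho^n)Q^+(f^n,f^n)\rightharpoonup\vartheta(\rho)Q^+(f,f)\quad\text{weakly in }L^1 .
\end{equation}
Indeed, testing with a bounded $\phi$ gives the integral of $f^n(t,x,v)$ against
$$
\vartheta(\rho^n)\iint b\,\phi(t,x,v')f^n(t,x,v_*)\,d\sigma dv_* .
$$
This factor is bounded, and it converges locally in measure by the convergence of velocity averages. The claim follows.

We insert $\vartheta(\rho^n)$ in front of the gain term in \eqref{mild} for $f^n$, pass to the limit, and let $\vartheta\uparrow1$. This proves \eqref{mild} for $f$ with the sign $\ge$. In the same way $f^\sharp(s)\le f^\sharp(T)e^{N(T)}$ for $s\le T$. Therefore $Q^+(f,f)^\sharp$ and $(\rho f)^\sharp$ are integrable on $(0,T)$ for almost every $(x,v)$.

For the opposite inequality, let $u_L,G_L,r_L$ be the weak limits of $u^n_L$, $G^n_L$, $L\mathbf 1_{f^n\ge L}$. By \eqref{Qweak}, $G_L\le Q^+(f,f)$. Also $0\le r_L\le f$, and $r_L\to0$ in $L^1$ as $L\to\infty$. Passing to the limit in the integrated form of \eqref{trunc} gives
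$$
u_L^\sharp(t)\le f_0e^{-N(t)}+\int_0^te^{N(s)-N(t)}\big(Q^+(f,f)+\rho r_L\big)^\sharp(s)\,ds .
$$
Letting $L\to\infty$ and using dominated convergence, we obtain \eqref{mild} with the sign $\le$. Finally, $f^\sharp$ is continuous in $t$ for almost every $(x,v)$ and has mass one at all times. So $f\in C([0,\infty);L^1)$ by Scheff\'e's lemma.
\end{proof}

By Lemma \ref{L:h}(iii) and \eqref{hexp}, $h^n(t)\to h(t)$ locally uniformly in $v\ne0$. By weak lower semicontinuity, \eqref{unif} therefore holds also for $f^\infty:=f$ and $h^\infty=h$. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

We treat $n<\infty$ and $n=\infty$ together. Take $t_k\to\infty$ and $n_k\in\mathbb N\cup\{\infty\}$, put $V_k=V(t_k)$, and define for $t\ge-t_k$
$$
f_k(t,x,v)=V_k^3f^{n_k}(t_k+t,x,V_kv),\qquad h_k(t,x,v)=V_k^3h^{n_k}(t_k+t,x,V_kv).
$$
Then $f_k$ is a mild solution of $\partial_tf_k+V_kv_1\partial_xf_k=Q(f_k,f_k)$. By \eqref{unif},
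\begin{equation}\label{resc}
\|f_k(t)-h_k(t)\|_E\le Ce^{2\mu t},\qquad \iint|v|^\beta f_k(t)\,dvdx\le Ce^{\beta\mu t}\quad(1\le\beta<\alpha).
\end{equation}
Set $H(t,v)=\kappa_0e^{\lambda t}|v|^{-3-\alpha}$.

\begin{Proposition}\label{P}
Suppose that for all $t\in\R$ and $r>0$,
\begin{equation}\label{hH}
\lim_{k\to\infty}\iint_{|v|>r}|h_k(t)-H(t)|\,dvdx=0 .
\end{equation}
Then $\iint(1+|v|^\beta)|f_k(0)-\Psi_{\alpha,K}|\,dvdx\to0$ for every $0\le\beta<\alpha$.
\end{Proposition}

When $n_k=\infty$, condition \eqref{hH} follows from \eqref{hexp} and Lemma \ref{L:h}(iv). So Theorem \ref{T2} is a consequence of Proposition \ref{P}. The proof of the proposition takes three lemmas. The first shows that the velocity moments change slowly compared with the speed of transport.

\begin{Lemma}\label{L:prod}
There is $R_0$ with the following property. Let $\psi\in C_c^\infty(\R^3)$, $R\ge R_0$, $T>0$ and $n\in\mathbb N\cup\{\infty\}$. Then
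$$
\partial_t\int\psi(v/R)f^n\,dv+\partial_x\int v_1\psi(v/R)f^n\,dv
$$
is a measure on $(0,T)\times\T$ of total variation at most $C_\psi\big(1+T+V(T)/R\big)$.
\end{Lemma}

\begin{proof}
We first work with the solution $F=F_m$ of \eqref{norm}, and write $\chi=\chi_m$. Let $\rho,J,S,M$ now refer to $F$. Put $w=v-v_*$, $U=(v+v_*)/2$ and
$$
\Gamma=\frac{|w|^2}{R^2+U_1^2+|w|^2},\qquad
A=\int_0^T\!\!\int_\T\chi\iint\Gamma FF_*,\qquad
A_1=\int_0^T\!\!\int_\T\iint\frac{w_1^2}{|w|^2}\,\Gamma FF_* .
$$
The weight $\Gamma$ is invariant under collisions, and $A<\infty$ because $\chi\rho\le m$.

Suppose that $|\phi|\le C$ and $|\nabla^2\phi|\le C/(R^2+v_1^2)$. Then
$$
|\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)|\le C\Gamma .
$$
For $|w|\le R+|U_1|$ this is Taylor's formula at $U$, and otherwise $\Gamma\ge\frac12$. Hence
\begin{equation}\label{phiQ}
\int_0^T\!\!\int_\T\chi\Big|\int\phi\,Q(F,F)\,dv\Big|\,dxdt\le CA .
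\end{equation}
This applies to $\phi=\psi(v/R)$ and to $\phi=\arctan(v_1/R)$. The latter function also satisfies
\begin{equation}\label{mono}
w_1\big(\phi(v)-\phi(v_*)\big)\ge\frac{Rw_1^2}{R^2+\max\{v_1^2,v_{*1}^2\}}\ge\frac R2\,\frac{w_1^2}{|w|^2}\,\Gamma .
\end{equation}

Take $\phi=\arctan(v_1/R)$, and let $\varrho\ge0$ be an even mollifier on $\T$. By \eqref{S} and symmetrization,
\begin{align*}
\frac d{dt}\iint(\varrho*S)\,\phi F\,dvdx
={}&\frac12\int_\T\iint w_1\big(\phi(v)-\phi(v_*)\big)F(x,v)\,(\varrho*F)(x,v_*)\,dvdv_*dx\\
&+\iint(\bar J-v_1)\,\phi F\,dvdx+\int_\T(\varrho*S)\,\chi\int\phi\,Q(F,F)\,dvdx .
\end{align*}
We integrate in time and let $\varrho$ tend to the Dirac mass. By \eqref{phiQ}, \eqref{mono} and Fatou's lemma,
\begin{equation}\label{bony}
RA_1\le C\Big(1+\int_0^TM\,dt+A\Big).
\end{equation}

Next apply \eqref{elem} with $y=FF_*$, $y'=F'F'_*$ and $L=2$. Multiply by $\chi b\,\sigma_1^2\Gamma$ and integrate. On the left, $\int b\,\sigma_1^2\,d\sigma\ge c$ for every direction of $w$. On the right, the change of variables $(v,v_*,\sigma)\mapsto(v',v'_*,w/|w|)$ turns $\sigma_1^2F'F'_*$ into $w_1^2|w|^{-2}FF_*$. Together with the entropy inequality and \eqref{Hlow}, this gives
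$$
cA\le2A_1+C+C\log(1+M(T)).
$$
Combining this with \eqref{bony}, we obtain for $R\ge R_0$
$$
A\le C\Big(1+\frac1R\int_0^TM\,dt+\log(1+M(T))\Big).
$$
For fixed $n$ the energy of $F_m$ is bounded. So as $m\to\infty$, $M(t)$ converges boundedly to $\iint|v|f^n(t)\le CV(t)$. The lemma for $n<\infty$ now follows from \eqref{phiQ} and the lower semicontinuity of the total variation. A second passage to the limit gives the case $n=\infty$.
\end{proof}

By \eqref{resc}, we may pass to a subsequence along which $\bar f_k(t,v)\,dvdt$ converges narrowly, on bounded time intervals, to $g(t,dv)\,dt$. Here $g(t)$ is a probability measure for almost every $t\in\R$. It is enough to prove Proposition \ref{P} along this subsequence. In the rest of this section we write $u^\sharp(t,x,v)=u(t,x+V_kv_1t,v)$.

The second lemma says that a typical particle sees along its path the spatial average of the gas, even if $f_k$ is highly concentrated.

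\begin{Lemma}\label{L:line}
Let $I=[a,T]$. Let $(s,v_*)\mapsto\Phi(s,v_*,\cdot)\in L^1(\R^3)$ be bounded, measurable in $s\in I$ and continuous in $v_*$. Then, as $k\to\infty$,
$$
\iint\sup_{t\in I}\bigg|\int_a^t\!\!\int\Phi(s,v_*,v)\Big(f_k(s,x+V_kv_1s,v_*)\,dv_*-g(s,dv_*)\Big)ds\bigg|\,dvdx\to0 .
$$
\end{Lemma}

\begin{proof}
Integrating first in $x$, we see that the left hand side is at most
\begin{equation}\label{fub}
\int_I\int\|\Phi(s,v_*,\cdot)\|_{L^1}\,\big(\bar f_k(s,v_*)\,dv_*+g(s,dv_*)\big)\,ds .
\end{equation}
By tightness we may assume that $\Phi$ vanishes for $v_*$ outside a ball $B$. We then approximate $\Phi$ in $L^1(I;C(B;L^1))$ by finite sums of products $\mathbf 1_{I'}(s)\phi(v_*)u(v)$, where $I'$ is an interval, $\phi\in C_c^\infty$ and $u\in L^1$. By dominated convergence in $v$, it suffices to prove that for all but countably many $\zeta\in\R$,
\begin{equation}\label{oneline}
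\int_\T\sup_{t\in I}\bigg|\int_a^t\!\!\int\phi(v_*)\Big(f_k(s,x+V_k\zeta s,v_*)\,dv_*-g(s,dv_*)\Big)ds\bigg|\,dx\to0 .
\end{equation}
We exclude those $\zeta$ for which $g(s,dv_*)\,ds$ gives positive mass to the plane $v_{*1}=\zeta$. By the analogue of \eqref{fub}, we may then assume that $\phi$ vanishes near this plane. Thus $\phi=(v_{*1}-\zeta)\psi$ with $\psi\in C_c^\infty$.

Apply Lemma \ref{L:prod} with $R=V_k$ and with final time $t_k+T+1$. It shows that
$$
\partial_s\int\psi(v_*)f_k(s,x+V_k\zeta s,v_*)\,dv_*+V_k\,\partial_x\int\phi(v_*)f_k(s,x+V_k\zeta s,v_*)\,dv_*
$$
is a measure on $I\times\T$ of total variation $O(t_k)$. Integrate over $s\in(a,t)$. We find that the function
$$
x\mapsto\int_a^t\!\!\int\phi(v_*)f_k(s,x+V_k\zeta s,v_*)\,dv_*ds
$$
has total variation $O(t_k/V_k)=o(1)$ on $\T$, uniformly in $t\in I$. Its mean value is $\int_a^t\!\int\phi\bar f_k$, which converges to $\int_a^t\!\int\phi\,g$ uniformly in $t$. This proves \eqref{oneline}.
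\end{proof}

We now construct the homogeneous minorant. Given $a\in\R$ and a large $\Lambda$, let $u(t,v)$ solve
\begin{equation}\label{logi}
\partial_tu+u=G:=\big(2Q^+(u,g)-Q^+(u,u)\big)_+,\qquad u(a)=H(a)\,\mathbf 1_{|v|>\Lambda e^{\mu a}} .
\end{equation}
This is an ordinary differential equation in $L^1(\R^3)$. Its right hand side is locally Lipschitz in $u$ and measurable in $t$. The solution is non-negative, and its mass $r(t)$ satisfies
$$
r(1-r)\le r'\le r,\qquad r(a)=4\pi\kappa_0\alpha^{-1}\Lambda^{-\alpha}.
$$
Hence $u$ exists for all $t\ge a$, and comparison with the logistic equation gives
\begin{equation}\label{mass}
1-r(t)\le C\Lambda^\alpha e^{-(t-a)} .
\end{equation}

\begin{Lemma}\label{L:minor}
Assume \eqref{hH}, and let $d_k=(u-f_k)_+$. With a constant $C$ independent of $a$, $T$ and $\Lambda$,
$$
\limsup_{k\to\infty}\ \sup_{a\le t\le T}e^{-(t-a)}\|d_k(t)\|_{L^1}\le C\Lambda^{-2}.
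$$
\end{Lemma}

\begin{proof}
By \eqref{hH} and the first estimate in \eqref{resc},
\begin{equation}\label{d0}
\limsup_{k\to\infty}\|d_k(a)\|_{L^1}\le\frac{Ce^{2\mu a}}{(\Lambda e^{\mu a})^2}=C\Lambda^{-2}.
\end{equation}
Put $u_k=\min\{u,f_k\}=u-d_k$. Since $Q^+(f_k-u_k,f_k-u_k)\ge0$ and $0\le u_k\le u$,
$$
Q^+(f_k,f_k)\ge2Q^+(u,f_k)-2Q^+(d_k,f_k)-Q^+(u,u).
$$
Let $\iota(t,v)$ be the indicator function of $\{G>0\}$. Multiplying by $\iota$, we get
\begin{equation}\label{Qlow}
Q^+(f_k,f_k)\ge G+Z_k-2Q^+(d_k,f_k),\qquad Z_k=2\iota\,Q^+(u,f_k-g).
\end{equation}
Let $\rho_k=\int f_k\,dv$ and $N_k(t)=\int_a^t\rho_k^\sharp\,ds$, and define
$$
u^*=\sup_{[a,T]}e^{t-a}u(t),\qquad
\delta_k=\sup_{[a,T]}|N_k(t)-(t-a)|,\qquad
z_k=\sup_{[a,T]}\Big|\int_a^te^{s-a}Z_k^\sharp\,ds\Big| .
$$
By \eqref{logi}, $u^*\in L^1(\R^3)$. We apply Lemma \ref{L:line} with $\Phi=u^*(v)$ and with $\Phi=2e^{s-a}\iota\,Q^+(u(s),\delta_{v_*})$. This gives
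\begin{equation}\label{small}
\iint(u^*\delta_k+z_k)\,dvdx\to0 .
\end{equation}

The gain term is non-negative. So the mild formulation, \eqref{Qlow} and \eqref{logi} yield
\begin{align*}
e^{t-a}f_k^\sharp(t)&\ge e^{-2\delta_k}\Big(f_k^\sharp(a)+\int_a^te^{s-a}Q^+(f_k,f_k)^\sharp\,ds\Big)\\
&\ge e^{-2\delta_k}\Big(e^{t-a}u(t)-d_k^\sharp(a)-z_k-2\int_a^te^{s-a}Q^+(d_k,f_k)^\sharp\,ds\Big).
\end{align*}
Therefore
$$
e^{t-a}d_k^\sharp(t)\le W_k(t):=d_k^\sharp(a)+2u^*\delta_k+z_k+2\int_a^te^{s-a}Q^+(d_k,f_k)^\sharp\,ds .
$$
The function $\tilde W_k=\min\{W_k,u^*\}$ is non-decreasing in $t$, and it also dominates $e^{t-a}d_k^\sharp$. By the second mean value theorem, on almost every characteristic
$$
\int_a^te^{s-a}d_k^\sharp\,\rho_k^\sharp\,ds\le\int_a^t\tilde W_k\,dN_k\le\int_a^tW_k\,ds+2u^*\delta_k .
$$
Now $\int Q^+(d_k,f_k)\,dv=\rho_k\int d_k\,dv$, and this is integrable in $(t,x)$ because $d_k\le u^*$. Integrating the definition of $W_k$ and using \eqref{small}, we obtain
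$$
\|W_k(t)\|_{L^1}\le\|d_k(a)\|_{L^1}+o(1)+2\int_a^t\|W_k(s)\|_{L^1}\,ds ,
$$
where $o(1)$ does not depend on $t\in[a,T]$. By Gronwall's inequality,
$$
e^{t-a}\|d_k(t)\|_{L^1}\le e^{2(t-a)}\big(\|d_k(a)\|_{L^1}+o(1)\big).
$$
The lemma follows from \eqref{d0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Since $f_k(t)$ has mass one, $\|f_k(t)-u(t)\|_{L^1}=1-r(t)+2\|d_k(t)\|_{L^1}$. Choose $a=-(1+\frac\alpha2)\log\Lambda$, and denote the solution of \eqref{logi} by $u_\Lambda$. For fixed $T$ and large $\Lambda$, \eqref{mass} and Lemma \ref{L:minor} give
$$
\limsup_{k\to\infty}\ \sup_{|t|\le T}\|f_k(t)-u_\Lambda(t)\|_{L^1}\le Ce^T\big(\Lambda^\alpha e^{a}+\Lambda^{-2}e^{-a}\big)=2Ce^T\Lambda^{\frac\alpha2-1}.
$$
The right hand side tends to zero as $\Lambda\to\infty$. Hence $f_k$ as $k\to\infty$, and $u_\Lambda$ as $\Lambda\to\infty$, converge in $C([-T,T];L^1(\T\times\R^3))$ to the same limit. This limit does not depend on $x$ and agrees with $g$ for almost every $t$; we denote it by $g$. Passing to the limit in \eqref{logi}, we see that $g\in C(\R;L^1(\R^3))$ solves
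$$
\partial_tg+g=Q^+(g,g),\qquad t\in\R .
$$

It remains to identify $g$. By \eqref{resc}, \eqref{hH} and Fatou's lemma,
\begin{equation}\label{gH}
|g(t)-H(t)|_E\le Ce^{2\mu t},\qquad \int|v|\,g(t)\,dv\le Ce^{\mu t},\qquad t\in\R .
\end{equation}
The momentum of $g$ is constant in time. By \eqref{gH} it tends to zero as $t\to-\infty$, so it vanishes. Integrating $e^{-iv\cdot\xi}-1+iv\cdot\xi$ against $g=H+(g-H)$ and using \eqref{K}, we find
\begin{equation}\label{four}
\big|\hat g(t,\xi)-1+Ke^{\lambda t}|\xi|^\alpha\big|\le Ce^{2\mu t}|\xi|^2 .
\end{equation}
For $t_*\in\R$, the function $g_*(t,v)=e^{3\mu t_*}g(t+t_*,e^{\mu t_*}v)$ is another solution that satisfies \eqref{four}. Therefore
$$
y(t):=\sup_{\xi\ne0}\frac{|\hat g(t,\xi)-\hat g_*(t,\xi)|}{|\xi|^2}\le Ce^{2\mu t}.
$$
Bobylev's form of the equation is
$$
\partial_t\hat g+\hat g=\int_{\Sp}b\Big(\frac{\xi\cdot\sigma}{|\xi|}\Big)\hat g(\xi^+)\hat g(\xi^-)\,d\sigma,\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
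$$
Since $|\xi^+|^2+|\xi^-|^2=|\xi|^2$, it implies $e^ty(t)\le e^sy(s)+\int_s^te^{s'}y(s')\,ds'$ for $s<t$. Hence $y(t)\le y(s)$. Letting $s\to-\infty$ gives $g_*=g$.Thus $\hat g(t,e^{-\mu t}\xi)=\hat g(0,\xi)$ for all $t$. By \eqref{four} and Lemma \ref{L:quoted}(ii), $g(0)=\Psi_{\alpha,K}$. We have proved that $f_k(0)\to\Psi_{\alpha,K}$ in $L^1$. The weight $|v|^\beta$ can be inserted because, by \eqref{resc}, the moments of all orders less than $\alpha$ are bounded uniformly in $k$.
\end{proof}

The sequence $t_k\to\infty$ was arbitrary, so Theorem \ref{T2} is proved.

\section{Proof of Corollary \ref{C1}}

By Proposition \ref{P}, it suffices to verify \eqref{hH} for sequences with $t_k\to\infty$ and $n_k\ge e^{\nu t_k}$. Since $\lambda_\alpha=\alpha\mu$,
$$
\lim_{\gamma\uparrow\alpha}\frac{\lambda_\gamma-\gamma\mu}{\alpha-\gamma}=\mu-\frac{d\lambda_\alpha}{d\alpha}<\nu .
$$
Fix $0<\gamma<\alpha$ such that $\lambda_\gamma-\gamma\mu<\nu(\alpha-\gamma)$. By \eqref{hexp} and Lemma \ref{L:h}(iii), for each fixed $t$,
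$$
\big|h_k(t,x,v)-V_k^3\bar h(t_k+t,V_kv)\big|
\le CV_k^{-\alpha}|v|^{-3-\alpha}+Ce^{\lambda_\gamma t}\,e^{(\lambda_\gamma-\gamma\mu-\nu(\alpha-\gamma))t_k}\,|v|^{-3-\gamma}.
$$
For every $r>0$, the right hand side tends to zero in $L^1(\{|v|>r\})$. By Lemma \ref{L:h}(iv), $V_k^3\bar h(t_k+t,V_kv)$ tends to $H(t)$ in the same space. This proves \eqref{hH} and completes the proof of the corollary.

\end{document}
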